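\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mon}{\mathfrak{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\tp}{\operatorname{tp}}
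\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\phi}{\varphi}

\title[Models of set theory and of sequential theories]{The structural complexity of models of set theory and of sequential theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Scott ranks of the countable models of an arbitrary completion of $\ZF$. No model has finite rank, every countable ordinal above $\omega$ occurs, and whether $\omega$ occurs depends on the completion. We also extend the theorem of Montalb\'an and Rossegger on completions of Peano arithmetic to all complete sequential theories with definable Skolem functions, assuming no induction. Without Skolem functions, we show that every complete sequential theory is Borel complete. This answers a question of Clemens, Coskey and Dworetzky about completions of $\ZFC$.
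\end{abstract}
\maketitle

By a theorem of Scott~\cite{scott}, a single sentence of $L_{\omega_1\omega}$ suffices to tell a given countable structure from all others. The number of quantifier alternations that such a sentence needs measures how hard the structure is to recognize. Montalb\'an showed that this number can be read off from the back-and-forth relations inside the structure, so we begin by recalling them. All languages in this article are finite. We treat function symbols as symbols for their graphs, which does not affect the infinitary classes $\Sinf{\alpha}$ and $\Pinf{\alpha}$ for $\alpha\geq 1$.

\begin{definition}
Let $\bar a,\bar b$ be tuples of the same length from a structure $\A$. We write $\bar a\leq_0\bar b$ if they satisfy the same atomic formulas. For $\alpha>0$ we write $\bar a\leq_\alpha\bar b$ if for all $\beta<\alpha$ and all $\bar d$ there is $\bar c$ with $\bar b\bar d\leq_\beta\bar a\bar c$. We write $\equiv_\alpha$ if $\leq_\alpha$ holds in both directions. The tuple $\bar a$ is \emph{$\alpha$-free} if for all $\beta<\alpha$ and all $\bar b$ there are $\bar a',\bar b'$ with $\bar a\bar b\leq_\beta\bar a'\bar b'$ and $\bar a\not\leq_\alpha\bar a'$.
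\end{definition}

For $\alpha\geq1$, Karp's theorem~\cite{karp} says that $\bar a\leq_\alpha\bar b$ exactly if $\bar b$ satisfies every $\Pinf{\alpha}$ formula that $\bar a$ satisfies.

\begin{theorem}[\cite{montalban}]\label{thm:rank}
For a countable structure $\A$ and $0<\alpha<\omega_1$ the following are equivalent.
\begin{enumerate}
\item Each automorphism orbit of $\A$ is defined by a $\Sinf{\alpha}$ formula without parameters.
\item $\A$ has a $\Pinf{\alpha+1}$ Scott sentence.
\item $\A$ has no $\alpha$-free tuple.
\end{enumerate}
\end{theorem}

The least such $\alpha$ is the \emph{Scott rank} $SR(\A)$. The \emph{Scott spectrum} $SS(T)$ of a theory $T$ is the set of Scott ranks of its countable models. Montalb\'an and Rossegger~\cite{MR} computed it for the completions of Peano arithmetic. In interval notation, true arithmetic has spectrum $\{1\}\cup(\omega,\omega_1)$, and every other completion of $\PA$ has spectrum $[\omega,\omega_1)$. Gonzalez, \L e\l yk, Rossegger and Szlufik~\cite{GLRS} refined this by counting the models of each Scott sentence complexity, and they proved that the models of $\PA$ of rank $\omega$ are atomic. Both articles use Gaifman's minimal types~\cite{gaifman}, and so they depend on full induction and on definable Skolem functions.

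Less was known for other foundational theories. Hyttinen and V\"a\"an\"anen~\cite{HV} built, for each $\delta<\omega_1$, non-isomorphic $\delta$-equivalent countable models of $\ZFC$, so the ranks of models of $\ZFC$ are unbounded. Coskey and Kossak~\cite{CK} showed that each completion of $\PA$ is Borel complete. Clemens, Coskey and Dworetzky~\cite{CCD} did the same for completions of set theory with a global choice function, and they asked, at the end of their Section~2, about arbitrary completions of $\ZFC$.

In this article we remove the need for induction and, in the case of set theory, also the need for Skolem functions. The natural setting is that of Pudl\'ak's \emph{sequential} theories~\cite{pudlak}, which have some natural numbers and can code finite sequences of arbitrary elements. Every extension of $\ZF$, of second-order arithmetic $\mathrm Z_2$, or of the induction-free arithmetic $\PA^-$ is sequential; see~\cite{jerabek} for the last of these. We call a model an \emph{$\omega$-model} if the standard numbers form a definable subset of it. For $\ZF$ and $\mathrm Z_2$ this has its usual meaning, and $\mathbb N$ is the only $\omega$-model of $\PA$. Complete theories are understood to be consistent.

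\begin{theorem}\label{thm:zf}
Let $T$ be a completion of $\ZF$. Then
\[SS(T)=[\omega,\omega_1)\qquad\text{or}\qquad SS(T)=(\omega,\omega_1).\]
The first alternative holds if $T$ has an atomic model, for instance if $T$ contains $V=\mathrm{HOD}$. If $T$ has no $\omega$-model, then it holds only if $T$ has an atomic model. If $\ZF$ is consistent, both alternatives occur among the completions of $\ZFC$.
\end{theorem}

\begin{theorem}\label{thm:seq}
Let $T$ be a complete sequential theory.
\begin{enumerate}
\item\label{it:general} Isomorphism of countable models of $T$ is Borel complete. The set $SS(T)$ is unbounded in $\omega_1$ and contains $\omega+1$. Only $\omega$-models of $T$ can have finite rank.
\item\label{it:noomega} If $T$ has definable Skolem functions and no $\omega$-model, then $SS(T)=[\omega,\omega_1)$.
\item\label{it:omega} If $T$ has definable Skolem functions and an $\omega$-model, then
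\[SS(T)=\{SR(\M):\M\text{ a countable $\omega$-model of }T\}\cup(\omega,\omega_1).\]
\end{enumerate}
\end{theorem}

The theorem of Montalb\'an and Rossegger is the case $T\supseteq\PA$ of (\ref{it:noomega}) and (\ref{it:omega}). Item (\ref{it:general}) answers the question from~\cite{CCD}. It also applies to every completion of $\ZF$, $\mathrm Z_2$ or $\PA^-$. For weak arithmetic the first set in (\ref{it:omega}) need not be $\{1\}$.

\begin{corollary}\label{cor:fragments}
Let $n\geq1$. Then $SS(\IS{n})=\{1\}\cup[n+1,\omega_1)$, and $\IS{n}$ has a completion with spectrum $\{n+1\}\cup(\omega,\omega_1)$.
\end{corollary}

One would like to know that $(\omega,\omega_1)\subseteq SS(T)$ for \emph{every} complete sequential theory. We do not prove this. We obtain it for all completions of $\ZF$ and for all theories that are atomic over a suitable number (Theorem~\ref{thm:atomic}). In the remaining cases we have only Theorem~\ref{thm:seq}(\ref{it:general}).

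The overall plan is that of~\cite{MR}. Lower bounds come from overspill, and high ranks come from a reduction of linear orderings that adds $\omega$ to the rank. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:encoding} gives conditions under which a model containing a linear ordering $L$ has rank $\omega+SR(L)$. They replace the bi-interpretations of~\cite{MR}, and they allow automorphisms that fix $L$ pointwise. Section~\ref{sec:seq} constructs models of sequential theories from linear orderings. Section~\ref{sec:zf} gives a different construction for $\ZF$, which is the main new argument, and ends with the proofs of the results above.

\section{Back-and-forth relations and sequential theories}\label{sec:lower}

A theory is \emph{sequential} if it defines, without parameters, a set $N$ of \emph{numbers} with operations satisfying Robinson's arithmetic, and a relation $\beta(x,i,w)$ with the following property. For all $w,x$ and all $k\in N$ there is $w'$ such that, for all $i\leq k$ and all $y$,
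\[\beta(y,i,w')\leftrightarrow\bigl((i<k\wedge\beta(y,i,w))\vee(i=k\wedge y=x)\bigr).\]
We write $w(i)=x$ if $x$ is the only element with $\beta(x,i,w)$. We require numbers to be elements rather than equivalence classes, as they are in all the examples above. After shrinking $N$ we may assume that it satisfies $\mathrm I\Delta_0$~\cite[Chapter~V]{HP}. For $\ZF$ we take $N=\omega$.

From now on $T$ is a complete sequential theory and $\M\models T$. ``Definable'' allows parameters, and ``$\emptyset$-definable'' does not. By $\exists_n$ we mean the finitary prenex formulas with $n$ alternating blocks of quantifiers, the first existential. We use partial satisfaction predicates in the following form; see \cite[Section~2.5]{visser} or \cite[Fact~F]{EV}. For each $n$ and $\bar x$ there is a formula $S_n(u,\bar x)$ such that the formulas $S_n(i,\bar x)$ with $i$ standard are, up to equivalence in $T$, exactly the $\exists_n$ formulas in $\bar x$.

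\subsection{Small numbers}
A \emph{cut} is an initial segment of $N$ that contains $0$ and is closed under successor. A number is \emph{small} if it lies in every $\emptyset$-definable cut. This depends only on its type, and by compactness some model of $T$ has a non-standard small number. In models of $\PA$ or $\ZF$ all numbers are small. The next lemma is standard.

\begin{lemma}\label{lem:small}
Let $k$ be a small number of $\M$.
\begin{enumerate}
\item\label{it:ind} Every definable set that contains $0$ and is closed under successor contains $k$.
\item\label{it:exp} The small numbers are closed under addition, multiplication and $x\mapsto 2^x$.
\item\label{it:code} Every definable subset of $[0,k)$ is coded by a number below $2^k$. If it is non-empty, it has a least and a greatest element.
\item\label{it:choice} If $\M\models\forall i<k\,\exists y\,\phi(i,y)$, where $\phi$ may have parameters, then there is $w$ with $\phi(i,w(i))$ for all $i<k$.
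\item\label{it:rec} For each parameter-free formula $\rho(x,s)$ there is a parameter-free formula $\chi(x)$ such that $\chi(x)\leftrightarrow\rho(x,s_x)$ for all small $x$. Here $s_x$ is the code of $\{y<x:\chi(y)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\phi(x,\bar y)$, let $J_\phi$ be the set of numbers $n$ such that $[0,n]\subseteq\phi(\M,\bar y)$ whenever $\phi(\M,\bar y)$ contains $0$ and is closed under successor. This is a $\emptyset$-definable cut, which gives (\ref{it:ind}). Item (\ref{it:exp}) is Solovay's shortening of cuts; see~\cite{pudlak,HP}. For a fixed formula, (\ref{it:code}) and (\ref{it:choice}) hold for $k=0$ and pass from $k$ to $k+1$, so they follow from (\ref{it:ind}). In the same way, for each small $x$ there is a unique coded subset of $[0,x]$ that obeys the recursion in (\ref{it:rec}). Let $\chi(x)$ say that $x$ belongs to it.
\end{proof}

By (\ref{it:ind}), a model with a non-standard small number is not an $\omega$-model. A model that is not an $\omega$-model satisfies \emph{overspill}: a definable set containing all standard numbers contains a non-standard number.

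\subsection{Models of low rank}
In this subsection $\M$ is countable. The first lemma extends the analysis of the back-and-forth relations in~\cite[Section~1]{MR}.

\begin{lemma}\label{lem:bf}
Suppose that $\M$ is not an $\omega$-model. If $\bar a$ and $\bar b$ have the same $\exists_n$-type, then $\bar a\equiv_n\bar b$. Hence tuples with the same type are $\equiv_\omega$-equivalent.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. Suppose that $\bar a$ and $\bar b$ have the same $\exists_{n+1}$-type, and let $\bar d$ be given. An existentially quantified Boolean combination of $\exists_n$ formulas is $\exists_{n+1}$. Therefore
\[\M\models\exists\bar x\,\forall u\leq k\,\bigl(S_n(u,\bar a\bar x)\leftrightarrow S_n(u,\bar b\bar d)\bigr)\]
for every standard $k$. By overspill this holds for a non-standard $k$. For a witness $\bar c$, the tuples $\bar a\bar c$ and $\bar b\bar d$ have the same $\exists_n$-type, so $\bar a\bar c\equiv_n\bar b\bar d$ by induction. The other direction is symmetric.
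\end{proof}

\begin{proposition}\label{prop:finite}
If $\M$ is not an $\omega$-model, then $SR(\M)\geq\omega$.
\end{proposition}
\begin{proof}
Suppose that $SR(\M)=n<\omega$. By Lemma~\ref{lem:bf}, elements with the same $\exists_n$-type are automorphic. So, for any parameter-free formula $\phi(x)$, the statement
\[\exists x\,\exists y\,\bigl(\phi(x)\wedge\neg\phi(y)\wedge\forall u\leq k\,(S_n(u,x)\leftrightarrow S_n(u,y))\bigr)\]
fails for all non-standard $k$. By overspill it fails for some standard $k$. Then $\phi$ is equivalent to a Boolean combination of $\exists_n$ formulas, and thus to $S_{n+1}(i,x)$ for a standard $i$. Taking $\phi(x)$ to be $\neg S_{n+1}(x,x)$ and $x=i$ gives a contradiction.
\end{proof}

For $\PA$ the next proposition is due to Gonzalez, \L e\l yk, Rossegger and Szlufik~\cite{GLRS}. The coloring in our proof is the idea behind Ehrenfeucht's lemma~\cite{ehrenfeucht}.

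\begin{proposition}\label{prop:omega}
Suppose that $\M$ has a non-standard small number and that $SR(\M)\leq\omega$. Then all small numbers are $\emptyset$-definable and $\M$ is atomic.
\end{proposition}
\begin{proof}
Each orbit is defined by one disjunct of a $\Sinf{\omega}$ formula. So by Lemma~\ref{lem:bf}, for each tuple there is $n$ such that all tuples with its $\exists_n$-type are automorphic to it.

Let $a$ be small and choose such an $n$ for $a$. For small $x$ and $j\leq x$, let $x_j$ be the least number that agrees with $x$ on $S_n(u,\cdot)$ for all $u<j$. If $x>0$, let $g(x)=x_j$ for the greatest $j\leq x$ with $x_j<x$. By Lemma~\ref{lem:small}(\ref{it:rec}) there is a parameter-free formula $\chi$ with $\chi(x)\leftrightarrow\neg\chi(g(x))$ for all small $x>0$. Suppose that $a$ is not $\emptyset$-definable. For standard $j$ the number $a_j$ is $\emptyset$-definable, so $a_j<a$. Hence $g(a)=a_j$ for a non-standard $j$, and $g(a)$ has the $\exists_n$-type of $a$. So $g(a)$ is automorphic to $a$, although $\chi$ separates them. This contradiction proves the first assertion.

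Now let $\bar c$ be any tuple, choose $n$ for $\bar c$, and let $k$ be non-standard and small. The code $s$ of $\{u<k:S_n(u,\bar c)\}$ is small, so $k$ and $s$ are $\emptyset$-definable. The formula $\forall u<k\,(S_n(u,\bar x)\leftrightarrow u\in s)$ defines the orbit of $\bar c$, and so it isolates its type.
\end{proof}

\begin{corollary}\label{cor:recsat}
Every countable recursively saturated model of $T$ has Scott rank $\omega+1$.
\end{corollary}
\begin{proof}
Such a model is homogeneous, so its orbits are $\Pinf{\omega}$ definable. The type of a small number that is not $\emptyset$-definable is recursive, and it is finitely satisfied by standard numbers. So it is realized, and Proposition~\ref{prop:omega} excludes rank at most $\omega$.
\end{proof}

\subsection{Set theory and fragments of arithmetic}
For two families of theories we also need lower bounds that cover $\omega$-models.

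\begin{proposition}\label{prop:zflower}
No countable model of $\ZF$ has finite Scott rank.
\end{proposition}
\begin{proof}
Inside the model, let $\tau_0(\bar x)$ be the atomic type of the finite tuple $\bar x$, including its length. Let
\[\tau_{n+1}(\bar x)=\bigl(\tau_n(\bar x),\{\tau_n(\bar x\bar y):\bar y\text{ a finite tuple}\}\bigr).\]
For each standard $n$ this is a $\emptyset$-definable class function whose range is a set. By induction on $n$, tuples of standard length with the same value of $\tau_n$ are $\equiv_n$-equivalent. By replacement, $\tau_n$ is not injective on the ordinals. Let $\beta$ be the least ordinal such that $\tau_n(\alpha)=\tau_n(\beta)$ for some $\alpha<\beta$. Then $\alpha\equiv_n\beta$. But $\beta$ is $\emptyset$-definable, so $\alpha$ is not in its orbit. Hence this orbit is not $\Sinf{n}$ definable.
\end{proof}

We claim no priority for the next bound. We believe that related results have been presented in talks by \L e\l yk and Szlufik. The proof uses only the basic facts about $\IS n$ from~\cite[Chapter~I]{HP}.

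\begin{proposition}\label{prop:isigma}
If $n\geq1$ and $\M\models\IS{n}$ is countable and non-standard, then $SR(\M)>n$.
\end{proposition}
\begin{proof}
Fix a non-standard $e$, and let $\Sat_k$ be the satisfaction predicate for the class $\Sigma_k$ of the arithmetical hierarchy. We first show that for $k\leq n$, tuples with the same $\Sigma_k$-type are $\equiv_k$-equivalent. The case $k=0$ is clear. Let $k<n$, let $\bar a,\bar b$ have the same $\Sigma_{k+1}$-type, and let $\bar d$ be given. The set $\{u<e:\Sat_k(u,\bar b\bar d)\}$ has a code $s$. The formula $\exists\bar x\,\forall u<j\,(\Sat_k(u,\bar a\bar x)\leftrightarrow u\in s)$ is $\Sigma_{k+1}$ over $\IS n$ and holds for all standard $j$. So it holds for a non-standard $j$, and we conclude as in Lemma~\ref{lem:bf}.

The function that sends $x\leq 2^e$ to the code of $\{u<e:\Sat_n(u,e,x)\}$ is coded in $\M$, and its values are below $2^e$. So it takes the same value at some $x<x'$. The least such pair is definable from $e$. Thus $(e,x)\equiv_n(e,x')$, and these pairs are not automorphic.
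\end{proof}

\section{Encodings of linear orderings and their Scott ranks}\label{sec:encoding}

The following definition lists what we need in order to compute the rank of a model from the rank of a linear ordering inside it.

\begin{definition}\label{def:encodes}
Let $\M\models T$ be countable, let $d$ be a non-standard small number, and let $L$ be a set of numbers below $d$, with the induced ordering. We say that $(\M,d)$ \emph{encodes} $L$ if the following hold.
\begin{enumerate}[label=(E\arabic*),ref=E\arabic*]
\item\label{E1} No number below $d$ has the same type as $d$.
\item\label{E2} $L$ is an intersection of sets that are definable from $d$.
\item\label{E3} There is a set $\F$ of complete types $p(\bar x,z,\bar v)$ with the two properties below. Here we say that an increasing tuple $\bar a$ from $L$ \emph{supports} $\bar c$ if $\tp(\bar c,d,\bar a)\in\F$.
\begin{enumerate}[label=(\alph*)]
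\item The empty tuple supports the empty tuple. Every tuple has a support containing any prescribed finite subset of $L$.
\item Suppose that $\bar a$ supports $\bar c$ and that $\bar b\supseteq\bar a$ supports $\bar c\bar e$. Let $\bar a',\bar b'$ be tuples from $L$ such that $\bar a'\bar b'$ has the order type of $\bar a\bar b$, and suppose that $\tp(\bar c',d,\bar a')=\tp(\bar c,d,\bar a)$. Then there is $\bar e'$ with $\tp(\bar c'\bar e',d,\bar b')=\tp(\bar c\bar e,d,\bar b)$.
\end{enumerate}
\end{enumerate}
\end{definition}

By (\ref{E1}), $d$ is the least number that realizes its type. So every automorphism of $\M$ fixes $d$, and by (\ref{E2}) it restricts to an automorphism of $L$.

\begin{theorem}\label{thm:transfer}
If $(\M,d)$ encodes $L$ and $SR(L)\geq2$, then $SR(\M)=\omega+SR(L)$.
\end{theorem}
\begin{proof}
Call $(\bar c,\bar a)$ and $(\bar c',\bar a')$ \emph{matched} if $\bar a$ supports $\bar c$, the tuple $\bar a'$ is from $L$, and $\tp(\bar c,d,\bar a)=\tp(\bar c',d,\bar a')$. Then $\bar a'$ supports $\bar c'$, so the relation is symmetric.

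\begin{claim}\label{claim:bf}
If $(\bar c,\bar a)$ and $(\bar c',\bar a')$ are matched and $\bar a\leq_\gamma\bar a'$ in $L$, then $(\bar c,d,\bar a)\leq_{\omega+\gamma}(\bar c',d,\bar a')$ in $\M$.
\end{claim}
We use induction on $\gamma$. The case $\gamma=0$ is Lemma~\ref{lem:bf}. Let $\gamma>0$. It is enough to answer a tuple $\bar e'$ at each level $\omega+\delta$ with $\delta<\gamma$. Choose a support $\bar b'\supseteq\bar a'$ of $\bar c'\bar e'$, and choose $\bar b$ with $\bar a'\bar b'\leq_\delta\bar a\bar b$ in $L$. By (\ref{E3})(b) there is $\bar e$ such that $(\bar c'\bar e',\bar b')$ and $(\bar c\bar e,\bar b)$ are matched. By induction $(\bar c'\bar e',d,\bar b')\leq_{\omega+\delta}(\bar c\bar e,d,\bar b)$. Passing to subtuples proves the claim.

\begin{claim}\label{claim:aut}
If $g$ is an automorphism of $L$ and $(\bar c,\bar a)$ and $(\bar c',g\bar a)$ are matched, then $\bar c$ and $\bar c'$ are automorphic in $\M$.
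\end{claim}
Indeed, by (\ref{E3}) the matched pairs of the form $(\bar e,\bar b)$, $(\bar e',g\bar b)$ form a back-and-forth system.

Let $\beta=SR(L)$. We first show that $SR(\M)\leq\omega+\beta$. Let $\lambda(v,z)$ be the $\Pinf{\omega}$ conjunction that defines $L$ from $d$. For a formula $\phi$ about orderings, let $\phi^*$ be obtained by reading $<$ as the ordering of numbers and restricting the quantifiers to $\lambda(\cdot,z)$. By induction on $\gamma\geq1$, if $\phi$ is $\Sinf{\gamma}$ or $\Pinf{\gamma}$, then $\phi^*$ is $\Sinf{\omega+\gamma}$ or $\Pinf{\omega+\gamma}$, respectively. Let $\mu(z)$ be the $\Pinf{\omega+1}$ formula saying that $z$ is the least number realizing $\tp(d)$. Given $\bar c$, choose a support $\bar a$. Let $p$ be the conjunction of $\tp(\bar c,d,\bar a)$, and let $\phi$ be a $\Sinf{\beta}$ definition of the orbit of $\bar a$ in $L$. By Claim~\ref{claim:aut}, the formula
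\[\exists z\,\exists\bar v\,\Bigl(\mu(z)\wedge p(\bar x,z,\bar v)\wedge\bigwedge_i\lambda(v_i,z)\wedge\phi^*(\bar v,z)\Bigr)\]
defines the orbit of $\bar c$. It is $\Sinf{\omega+\beta}$ because $\beta\geq2$.

For the lower bound, suppose that $SR(\M)\leq\omega+\gamma$ with $1\leq\gamma<\beta$. Let $\bar a$ be a tuple from $L$. There are $\delta<\gamma$ and a $\Pinf{\omega+\delta}$ formula $\psi$ such that $\exists\bar x\,\psi(\bar x,z,\bar v)$ defines the orbit of $(d,\bar a)$ in $\M$. Choose $\bar c$ with $\psi(\bar c,d,\bar a)$, and a support $\bar b$ of $\bar c$ that contains the entries of $\bar a$. Suppose that $\bar a\bar b\leq_\delta\bar a'\bar b'$ in $L$. By (\ref{E3})(b), applied to the empty tuple, there is $\bar c'$ such that $(\bar c,\bar b)$ and $(\bar c',\bar b')$ are matched. Claim~\ref{claim:bf} gives $\psi(\bar c',d,\bar a')$. So $\bar a$ and $\bar a'$ are automorphic in $\M$, and hence in $L$. This shows that $\bar a$ is not $\gamma$-free in $L$. As $\bar a$ was arbitrary, Theorem~\ref{thm:rank} gives $SR(L)\leq\gamma$, a contradiction. Since $\beta\geq 2$, it follows that $SR(\M)\geq\omega+\beta$.
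\end{proof}

\begin{corollary}\label{cor:allranks}
If every countable linear ordering is isomorphic to one encoded by a model of $T$, then $(\omega,\omega_1)\subseteq SS(T)$.
\end{corollary}
\begin{proof}
Every countable ordinal $\beta\geq2$ is the Scott rank of a linear ordering, because $SR(\omega^\alpha)=2\alpha$ and $SR(\omega^\alpha\cdot2)=2\alpha+1$ for $\alpha\geq1$; see \cite{ash} and \cite[Proposition~19]{AR}. So Theorem~\ref{thm:transfer} gives all ranks from $\omega+2$ on. Corollary~\ref{cor:recsat} gives $\omega+1$.
\end{proof}

\section{Reducing linear orderings to models of sequential theories}\label{sec:seq}

Gaifman's generators lie above all elements of a base model. We place ours below a fixed small number $d$. There the finite Ramsey theorem replaces the infinite one, and coded sequences replace Skolem functions. The result is an iterated ultrapower by coded functions, of the kind familiar from cofinal extensions of models of arithmetic.

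\subsection{The construction}
Let $\M_0\models T$ be countable and let $d\in\M_0$ be a non-standard small number. Call $(\M_0,d)$ a \emph{base} if, for each standard $n$, all numbers below $2^{d^n}$ are definable from $d$. By Lemma~\ref{lem:small}(\ref{it:code}), every definable subset of $[0,d)^n$ is then definable from $d$ alone.

\begin{lemma}\label{lem:base}
$T$ has a base. If $\M_0$ is countable and atomic over a non-standard small number $d$, then $(\M_0,d)$ is a base.
\end{lemma}
\begin{proof}
Fix the complete type of a non-standard small number $d$. If a formula $\theta(x,d)$ has a solution below $2^{d^n}$, then it has a least one, which is definable from $d$. So the partial type ``$x<2^{d^n}$ and $x$ is not definable from $d$'' is not isolated over $d$. Some countable model omits all of these types by the omitting types theorem, and every model that is atomic over $d$ omits them.
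\end{proof}

Fix a base $(\M_0,d)$. A set $D$ of numbers is \emph{homogeneous} for an $n$-ary relation $R$ if $R$ holds either of all or of none of the increasing $n$-tuples from $D$.

\begin{lemma}\label{lem:chain}
There are infinite definable sets $[0,d)=D_0\supseteq D_1\supseteq\cdots$ in $\M_0$ with the following properties.
\begin{enumerate}
\item\label{it:hom} For each definable $R\subseteq[0,d)^n$, some $D_m$ is homogeneous for $R$.
\item\label{it:sep} For each definable $g\colon[0,d)^n\to[0,d)$ there are $m$ and a parameter-free formula $\chi$ such that $\chi(g(\bar v))\leftrightarrow\neg\chi(d)$ for all increasing $\bar v$ from $D_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are countably many requirements. So it suffices to meet one of them by shrinking a given infinite definable set $D\subseteq[0,d)$.

For small $x$ and definable $E\subseteq[0,x)$ and $R\subseteq[0,x)^n$, consider the coded subsets of $E$ that are homogeneous for $R$ and have the greatest possible cardinality. Let $H(E,R)$ be the one with the least code. It exists by Lemma~\ref{lem:small}. If $E$ is infinite, then by Ramsey's theorem it has homogeneous subsets of every standard size, so $H(E,R)$ is infinite. Thus $H(D,R)$ meets (\ref{it:hom}).

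For (\ref{it:sep}), take definitions of $D$ and $g$ whose only parameter is $d$, and replace $d$ by a variable $x$. This gives sets $D^x\subseteq[0,x)$ and functions $g^x\colon[0,x)^n\to[0,x)$, uniformly definable for small $x>0$. (We give $g^x$ the value $0$ wherever the formula does not define a value below $x$.) Define $\chi$ by recursion, using Lemma~\ref{lem:small}(\ref{it:rec}). Let $\chi(0)$ be false. Given $\chi$ below $x$, put
\[H^x=H\bigl(D^x,\{\bar v:\chi(g^x(\bar v))\}\bigr).\]
Let $\chi(x)$ hold exactly if $\chi(g^x(\bar v))$ fails for all increasing $\bar v$ from $H^x$. Then $H^d$ is an infinite subset of $D$, and by homogeneity it meets (\ref{it:sep}).
\end{proof}

Let $L$ be a countable linear ordering, and add its elements as constants. Let $\Gamma_L$ consist of the elementary diagram of $\M_0$ and all sentences $\phi(\bar a)$ of the following kind: $\bar a$ is an increasing tuple from $L$, and $\phi(\bar v)$ is a formula over $\M_0$ that holds of all increasing tuples from some $D_m$. This theory is consistent because the $D_m$ are infinite and decreasing. It is complete by Lemma~\ref{lem:chain}(\ref{it:hom}).

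Identify $[0,d)^n$ with $[0,d^n)$. In a model of $\Gamma_L$, let $\M_L$ be the set of all $w(\bar a)$, where $\bar a$ is an increasing $n$-tuple from $L$, $n\in\omega$, and $w\in\M_0$ is a sequence defined on $[0,d)^n$. By Lemma~\ref{lem:small}(\ref{it:choice}), $\M_L$ contains $\M_0$ and $L$, and any finitely many of its elements can be written with the same $\bar a$. Given sequences $\bar w\in\M_0$ and a formula $\phi$, the same lemma gives $w'\in\M_0$ with
\[\M_0\models\forall\bar v<d\,\bigl(\exists y\,\phi(\bar w(\bar v),y)\to\phi(\bar w(\bar v),w'(\bar v))\bigr).\]
So $\M_L$ passes the Tarski--Vaught test and is a model of $\Gamma_L$. Note that $L$ is indiscernible over $\M_0$.

\begin{lemma}\label{lem:e12}
$(\M_L,d)$ satisfies \textup{(\ref{E1})}, and $L=\bigcap_m D_m$ in $\M_L$. In particular \textup{(\ref{E2})} holds.
\end{lemma}
\begin{proof}
Every number $y<d$ of $\M_L$ is $g(\bar a)$ for an increasing $\bar a$ from $L$ and a function $g\colon[0,d)^n\to[0,d)$ definable in $\M_0$. By Lemma~\ref{lem:chain}(\ref{it:sep}), a parameter-free formula separates $y$ from $d$. This is (\ref{E1}).

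Clearly $L\subseteq\bigcap_mD_m$. Suppose that $y=g(\bar a)$ lies in every $D_m$ and is not an entry of $\bar a$. List $y$ and $\bar a$ in increasing order, and say that $y$ is in position $j$. Let $R(v_0,\dots,v_n)$ say that $v_j$ is the value of $g$ at the remaining entries. Some $D_m$ is homogeneous for $R$, and our list shows that all increasing tuples from this $D_m$ satisfy $R$. This is impossible, since $D_m$ contains two increasing tuples that differ only in position $j$.
\end{proof}

\begin{theorem}\label{thm:borel}
Isomorphism of countable models of $T$ is Borel complete.
\end{theorem}
\begin{proof}
The model $\M_L$ consists of the terms $w(\bar a)$ modulo equality in $\Gamma_L$. So a presentation of it can be computed from $L$ and a fixed oracle, and isomorphic orderings give isomorphic models. Conversely, an isomorphism $\M_L\to\M_{L'}$ sends $d$ to $d$ by (\ref{E1}). The $D_m$ are defined from $d$ by formulas that do not depend on $L$. So by Lemma~\ref{lem:e12} the isomorphism maps $L$ onto $L'$. Finally, linear orderings are Borel complete~\cite{FS}.
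\end{proof}

\subsection{Atomic bases}

\begin{theorem}\label{thm:atomic}
If some model of $T$ is atomic over a non-standard small number, then $(\omega,\omega_1)\subseteq SS(T)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:base} we may take $\M_0$ to be atomic over $d$. By Corollary~\ref{cor:allranks} and Lemma~\ref{lem:e12}, it suffices to verify (\ref{E3}) for $(\M_L,d)$. We start with an observation.
\begin{quote}
$(*)$ If $\theta(\bar x,d,\bar a)$ isolates a complete type over $d\bar a$, then it isolates a complete type over $d\bar a\bar b$ for every tuple $\bar b$ of numbers below $d$.
\end{quote}
Otherwise there are $\phi$ and $\bar b<d$ such that $\theta$ is consistent both with $\phi(\bar x,d,\bar a,\bar b)$ and with its negation. The lexicographically least such $\bar b$ is definable from $d\bar a$. So $\theta$ was not complete over $d\bar a$, which proves $(*)$.

Let $\F$ consist of the types $\tp(\bar c,d,\bar a)$ such that $\bar a$ is increasing from $L$ and $\tp(\bar c/d\bar a)$ is isolated. Any $\bar c$ is $\bar w(\bar a)$ for some $\bar w\in\M_0$ and some $\bar a$, which we may take as large as we like. The type $\tp(\bar w/d)$ is isolated. By $(*)$ so is $\tp(\bar w/d\bar a)$, and hence so is $\tp(\bar c/d\bar a)$. This gives (\ref{E3})(a).

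In the situation of (\ref{E3})(b), let $\theta(\bar x,d,\bar a)$ isolate $\tp(\bar c/d\bar a)$. Then $\theta(\bar c',d,\bar a')$ holds. Since $L$ is indiscernible over $d$, the observation $(*)$ gives $\tp(\bar c',d,\bar b')=\tp(\bar c,d,\bar b)$. Let $\eta(\bar x,\bar y,d,\bar b)$ isolate $\tp(\bar c\bar e/d\bar b)$. Then $\eta(\bar c',\bar y,d,\bar b')$ has a solution $\bar e'$, and it is as required.
\end{proof}

\section{Reducing linear orderings to models of $\ZF$}\label{sec:zf}

In this section $T$ is a completion of $\ZF$ and $\Mon$ is an $\aleph_1$-saturated model of $T$. The theory $T$ may have no atomic model, so the previous section does not give (\ref{E3}). We prove the following instead.

\begin{theorem}\label{thm:zfencodes}
Every countable linear ordering is isomorphic to one encoded by a model of $T$.
\end{theorem}

The idea is to split the language into levels. At a single level, types over an indiscernible sequence can be amalgamated freely by Ramsey's theorem. All that the next level adds about the old sets is carried by one ordinal definable set $\kappa$. The old level cannot tell $\kappa$ from many other sets, and these are well-ordered. So we can choose substitutes for $\kappa$ canonically, and thereby extend all old types to the next level in a coherent way. We choose the substitutes so that the new level separates the indiscernibles from all other old elements. We use the reflection theorem and the basic facts about ordinal definability, for which see~\cite{jech}.

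\subsection{Levels and blueprints}
Fix an enumeration of the formulas of set theory. By external recursion on $k\in\omega$ we define the following $\emptyset$-definable objects of $\Mon$.
\begin{itemize}
\item $\alpha_k$ is the least limit ordinal above $\omega$ and above all earlier $\alpha_j$ such that the first $k$ formulas are absolute for $V_{\alpha_k}$. We put $W_k=V_{\alpha_k}$.
\item $P_k$ is the set of ordinal definable subsets of $W_k$, and $<_k$ is its canonical well-ordering.
\item $\V_k$ is the structure $(W_k\cup P_k;\in,W_k,P_k,<_k)$. If $k>0$, it also has constants for $\V_{k-1}$ and $f_{k-1}$, which are elements of $W_k$.
\item $f_k\colon\omega\to[\omega]^{<\omega}$ is Cohen generic over $\V_k$. By this we mean that $f_k$ has an initial segment in every dense set of finite sequences from $[\omega]^{<\omega}$ that is definable in $\V_k$ from a number.
\end{itemize}
A $\emptyset$-definable $f_k$ exists. The satisfaction relation of $\V_k$ lists these dense sets in order type $\omega$, and we meet them in turn, always taking the least suitable extension.

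A \emph{$k$-formula} is a standard formula in the language of $\V_k$, interpreted in $\V_k$. The terms \emph{$k$-type} and \emph{$k$-definable} refer to $k$-formulas without parameters. We regard $k$-formulas as formulas of set theory. Every $k$-formula is equivalent to a $(k+1)$-formula. By reflection, every formula of set theory is equivalent on $W_k$ to a $k$-formula, for all large $k$. So the type of a tuple from $W_j$ is generated by its $k$-types for $k\geq j$.

Let $\bv=(v_q)_{q\in\Q}$ be variables. The group $G$ of order automorphisms of $\Q$ acts on formulas and types by $\pi\cdot\phi(\bar x,z,v_{\bar q})=\phi(\bar x,z,v_{\pi\bar q})$. For finite $s\subseteq\Q$, let $G_s$ be the pointwise stabilizer of $s$. The following is a variant of the templates of Ehrenfeucht and Mostowski.

\begin{definition}
A complete $k$-type $p(\bar x,z,\bv)$ is \emph{admissible} if it says that $\bar x$ is from $W_k$, that $z$ is a number greater than every $k$-definable number, and that the $v_q$ are numbers below $z$ that increase with $q$. It is a \emph{$k$-blueprint with support $s$} if it is also invariant under $G_s$.
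\end{definition}

\begin{lemma}\label{lem:ramsey}
Let $r(\bar x,z,\bv)$ be an admissible $k$-type and let $s\subseteq\Q$ be finite. There is a $k$-blueprint with support $s$ that contains every formula whose whole $G_s$-orbit lies in $r$.
\end{lemma}
\begin{proof}
Take finitely many formulas. By the product form of Ramsey's theorem, the intervals of $\Q\setminus s$ have arbitrarily large finite subsets on which membership of these formulas in $r$ depends only on the order type of the indices over $s$. Any finite set of indices can be moved into these subsets and $s$ by an element of $G_s$. The lemma follows by compactness.
\end{proof}

\subsection{Lifting blueprints to the next level}

\begin{lemma}\label{lem:lift}
For each $k$ there is a map $p\mapsto p^+$ from $k$-blueprints to $(k+1)$-blueprints in the same variables with the following properties. Here $s$ is any support of $p$.
\begin{enumerate}[label=\textup{(L\arabic*)},ref=L\arabic*]
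\item\label{L1} $p^+$ extends $p$. The map commutes with the action of $G$ and with passing to subtuples of $\bar x$. In particular, $s$ is a support of $p^+$.
\item\label{L2} $p^+$ says that $v_q\in f_k(z)$ for all $q$. If it says that $x_i\in f_k(z)$, then $p$ says that $x_i=v_q$ for some $q\in s$.
\item\label{L3} If $p$ says that $x_i$ is a number below $z$ and greater than every $k$-definable number, then $p^+$ says that $f_k(x_i)=\emptyset$.
\item\label{L4} If $\phi(\bar x,z,v_{\bar q})\in p$, then $p^+$ says that $\phi(\bar x,z,\bar w)$ holds for all tuples $\bar w$ from $f_k(z)$ that have the same order type over $v_s$ as $v_{\bar q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inside $\Mon$ let
\[\kappa=\{\langle\ulcorner\phi\urcorner,\bar u\rangle:\bar u\in W_k^{<\omega}\text{ and }\V_{k+1}\models\phi(\bar u)\}.\]
This is a $\emptyset$-definable subset of $W_k$, so $\kappa\in P_k$. For $y\in P_k$ and a $(k+1)$-formula $\phi$, write $y\Vdash\phi(\bar u)$ for $\langle\ulcorner\phi\urcorner,\bar u\rangle\in y$. This is a $k$-formula in $y$ and $\bar u$. Let $f^y$ be the relation $\{(x,w):y\Vdash f_k(x)=w\}$, so that $f^\kappa=f_k$.

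List the $k$-formulas true of $\kappa$ as $\theta_0,\theta_1,\dots$, and list the $(k+1)$-definable numbers as $n_0,n_1,\dots$. Thus ``$n_i<w$'' is a $(k+1)$-formula in $w$. For standard $j$, let $\Theta_j(y,t)$ be the $k$-formula saying that
\begin{itemize}
\item $y\in P_k$ and $f^y$ is a function from $\omega$ to $[\omega]^{<\omega}$,
\item $\theta_i(y)$ holds for all $i\leq j$, and
\item $y\Vdash n_i<w$ for all $i\leq j$ and all numbers $w>t$.
\end{itemize}

\begin{claim}\label{claim:flexible}
For each $j$ there is a number $t$ such that, for all numbers $z>t$ and all $F\in[\omega]^{<\omega}$, some $y$ satisfies $\Theta_j(y,t)$, $f^y(z)=F$, and $f^y(x)=\emptyset$ for $t<x<z$.
\end{claim}
We argue in $\Mon$. Let $t'=\max(n_0,\dots,n_j)$, so that $\Theta_j(\kappa,t')$ holds. Let $Z$ be the set of finite sequences that are not an initial segment of any $f^y$ with $\Theta_j(y,t')$. The sequences that lie in $Z$ or have no extension in $Z$ form a dense set, and it is definable in $\V_k$ from $t'$. So it contains an initial segment $\sigma$ of $f_k$. As $f_k=f^\kappa$, we have $\sigma\notin Z$. Hence every extension of $\sigma$ is an initial segment of some $f^y$ with $\Theta_j(y,t')$. Now $t=\max(t',|\sigma|)$ proves the claim.

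Let $t_j$ be the least $t$ as in the claim, and let $\kappa_j(z,F)$ be the $<_k$-least corresponding $y$. Both the number $t_j$ and the function $\kappa_j$ are $k$-definable. We will use the following repeatedly.
\begin{quote}
\emph{Transfer.} If a $k$-formula is true of $\kappa$, then for all large $j$ it is true of every value of $\kappa_j$.
\end{quote}

Fix a non-principal ultrafilter $\U$ on the standard numbers. Let $p$ be a $k$-blueprint with support $s$, and let $(\bar c,d,(a_q)_{q\in\Q})$ realize it. Then $d>t_j$ for all $j$. Consider a $(k+1)$-formula $\phi(\bar x,z,v_{\bar q})$, where $\bar q=(q_1<\dots<q_n)$. By adding dummy variables, assume that $\bar q$ contains $s$. For standard $j$ and $0<i_1<\dots<i_n<i$, choose $E\subseteq\Q$ with $i$ elements whose $i_1$-th, \dots, $i_n$-th elements are $q_1,\dots,q_n$. Put $F=\{a_q:q\in E\}$. The statement
\begin{equation}\label{eq:vote}
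\kappa_j(d,F)\Vdash\phi(\bar c,d,a_{\bar q})
\end{equation}
is a $k$-formula in $\bar c$, $d$ and $a_E$. Any two choices of $E$ are conjugate under $G_s$. So the truth value of \eqref{eq:vote} depends only on $p$, $\phi$, $\bar q$ and the numbers $j,i_1,\dots,i_n,i$. We put $\phi(\bar x,z,v_{\bar q})$ into $p^+$ if
\[(\U j)(\U i_1)\cdots(\U i_n)(\U i)\quad\text{\eqref{eq:vote} holds},\]
where $(\U j)$ means ``for $\U$-almost all $j$''.

By transfer, renaming variables or adding dummy variables does not change the truth value of \eqref{eq:vote} for large $j$. In particular, if we add an index to $\bar q$, then the truth value does not depend on the position of the new index in $E$, and the new $\U$-quantifier is vacuous. So the definition is independent of $\bar q$ and of the support $s$. It commutes with $G$ and with passing to subtuples of $\bar x$.

Again by transfer, for large $j$ the set $\kappa_j(d,F)$ respects the negation of a given formula. For large $j$ it also assigns no tuple a given finite set of formulas that is unsatisfiable by tuples from $W_k$. Therefore $p^+$ is a complete and consistent $(k+1)$-type. It says that $n_i<z$ for all $i$, by the last clause of $\Theta_j$.

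Next, let $\rho(\bar u,w)$ be a $k$-formula. The $k$-formula
\[\forall\bar u\in W_k\ \forall x\in\omega\ \bigl((y\Vdash\rho(\bar u,f_k(x)))\leftrightarrow\rho(\bar u,f^y(x))\bigr)\]
is true of $\kappa$. So by transfer, $p^+$ evaluates $k$-formulas as $p$ does, with $f_k$ read as $f^y$ for $y=\kappa_j(d,F)$ and almost all $j$ and $F$. In particular $p^+$ extends $p$ and is admissible. This completes (\ref{L1}).

The remaining items follow because $f^y(d)=F$ and $f^y(x)=\emptyset$ for $t_j<x<d$. For (\ref{L2}), note that $a_q\in F$ once $q$ is in $\bar q$. If $c_i\in F$, then $c_i=a_q$ for some $q$. Here $q\in s$, as otherwise invariance would give $c_i=a_{q'}$ for some $q'\neq q$. For (\ref{L3}), we have $t_j<c_i<d$ for all $j$. For (\ref{L4}), all elements of $F$ are among the $a_q$, and $p$ is invariant under $G_s$.
\end{proof}

For a $k$-blueprint $p$, the chain $p\subseteq p^+\subseteq p^{++}\subseteq\cdots$ generates a complete type of $T$, which we call $p^\infty$. The map $p\mapsto p^\infty$ commutes with $G$ and with passing to subtuples.

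\subsection{Building the model}
By Lemma~\ref{lem:ramsey} there is a $0$-blueprint $p_0(z,\bv)$ with empty $\bar x$ and empty support. Fix a realization $(d,\ba)$ of $p_0^\infty$ in $\Mon$, where $\ba=(a_q)_{q\in\Q}$. Then $d$ exceeds every $\emptyset$-definable number, and $a_q\in f_k(d)$ for all $q$ and $k$.

Call a tuple $\bar c$ \emph{$k$-good with support $s$} if $\tp(\bar c,d,\ba)=p^\infty$ for a $k$-blueprint $p$ with support $s$. In that case $p$ is the $k$-type of $(\bar c,d,\ba)$. The property is preserved when $k$ or $s$ is increased and when we pass to a subtuple. The empty tuple is $0$-good with empty support.

\begin{lemma}\label{lem:extend}
Let $\bar u$ be $k$-good with support $s$, and let $\bar e$ be a tuple from $W_k$. There is $\bar e'$ such that $\bar u\bar e'$ is $k$-good with support $s$, and $(\bar u\bar e',d,\ba)$ satisfies every $k$-formula whose whole $G_s$-orbit is satisfied by $(\bar u\bar e,d,\ba)$.
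\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ramsey} to the $k$-type of $(\bar u\bar e,d,\ba)$ to obtain a blueprint $p$. It extends the $k$-type of $(\bar u,d,\ba)$, since that type is invariant under $G_s$. Hence $p^\infty$ extends $\tp(\bar u,d,\ba)$, and saturation gives $\bar e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfencodes}]
We may assume that the ordering $L$ is a subset of $\Q$. We build an increasing chain of finite tuples. Each of them is $k$-good for some $k$ and has a support contained in $L$. The set $\M$ of their entries is to meet the following requirements.
\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
\item\label{R1} $\M$ contains $d$ and $a_q$ for all $q\in L$.
\item\label{R2} If $\bar c$ is from $\M$ and $\Mon\models\exists y\,\phi(\bar c,y)$, then $\M$ contains a witness.
\item\label{R3} Let $\bar c,\bar e,\bar c'$ be from $\M$, let $\pi\in G$, and let $b$ be a finite set with $b\cup\pi b\subseteq L$. Suppose that $\tp(\bar c\bar e,d,\ba)$ is invariant under $G_b$ and that $\tp(\bar c',d,\ba)=\pi\cdot\tp(\bar c,d,\ba)$. Then some $\bar e'$ from $\M$ has $\tp(\bar c'\bar e',d,\ba)=\pi\cdot\tp(\bar c\bar e,d,\ba)$.
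\end{enumerate}
An instance of (\ref{R3}) depends on $\pi$ only through its restriction to $b$. So each stage creates only countably many requirements, and it suffices to show how to meet one. Let the current tuple $\bar u$ be $k$-good with support $s\subseteq L$, and suppose that it contains all the tuples given in the requirement.

For (\ref{R1}), apply Lemma~\ref{lem:extend} to $d$ with support $s$, or to $a_q$ with support $s\cup\{q\}$. For (\ref{R2}), increase $k$ until $\phi$ and $\exists y\,\phi$ are absolute for $W_k$, and apply the lemma to a witness in $W_k$. For (\ref{R3}), use saturation to find $\bar e''$ in $\Mon$ with $\tp(\bar c'\bar e'',d,\ba)=\pi\cdot\tp(\bar c\bar e,d,\ba)$. This type is invariant under $G_{\pi b}$, and $\bar e''$ is from $W_k$. Apply the lemma to $\bar e''$ with support $s\cup\pi b$. We obtain $\bar e'$ such that $\bar u\bar e'$ is $k$-good and the $k$-type of $(\bar c'\bar e',d,\ba)$ is the image under $\pi$ of the $k$-type of $(\bar c\bar e,d,\ba)$. Both $\bar c\bar e$ and $\bar c'\bar e'$ are $k$-good, and $p\mapsto p^\infty$ commutes with $\pi$. So the same holds for the complete types.

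By (\ref{R2}), $\M$ is a countable elementary submodel of $\Mon$. We show that $(\M,d)$ encodes $\{a_q:q\in L\}$. The number $d$ is non-standard, and it is small because all numbers are.

For (\ref{E1}), let $y\in\M$ be a number below $d$. If $y$ is bounded by a $\emptyset$-definable number, then its type differs from that of $d$. Otherwise choose $k$ such that $y$ is $k$-good. By (\ref{L3}), $f_k(y)=\emptyset$, whereas $f_k(d)\neq\emptyset$. Since $f_k$ is $\emptyset$-definable, the types again differ.

For (\ref{E2}), every $y\in\M$ is $k$-good with a support contained in $L$, for some $k$. So (\ref{L2}) shows that $\M\cap\bigcap_kf_k(d)=\{a_q:q\in L\}$.

For (\ref{E3}) we need to know that finite types determine types over $\ba$.

\begin{claim}\label{claim:determined}
Let $\bar c,\bar c'$ be from $\M$, let $\pi\in G$, and suppose that $\tp(\bar c,d,\ba)$ is invariant under $G_s$. If $\tp(\bar c',d,a_{\pi s})=\tp(\bar c,d,a_s)$, then $\tp(\bar c',d,\ba)=\pi\cdot\tp(\bar c,d,\ba)$.
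\end{claim}
Take any $k$ such that $\bar c$ is $k$-good, and a $k$-formula with $\phi(\bar c,d,a_{\bar q})$. By (\ref{L4}), $\phi(\bar c,d,\bar w)$ holds for all $\bar w$ from $f_k(d)$ with the order type of $a_{\bar q}$ over $a_s$. This statement belongs to $\tp(\bar c,d,a_s)$, so it also holds for $(\bar c',d,a_{\pi s})$. All $a_q$ lie in $f_k(d)$, and therefore $\phi(\bar c',d,a_{\pi\bar q})$ holds. The formulas considered generate $\tp(\bar c,d,\ba)$, which proves the claim.

Let $\F$ consist of the types $\tp(\bar c,d,a_s)$ such that $\bar c$ is from $\M$, the set $s\subseteq L$ is finite, and $\tp(\bar c,d,\ba)$ is invariant under $G_s$. By the claim, $a_s$ supports $\bar c$ in the sense of Definition~\ref{def:encodes} exactly if this invariance holds. So (\ref{E3})(a) holds by construction. In the situation of (\ref{E3})(b), write $\bar a=a_s$ and $\bar b=a_b$. Choose $\pi\in G$ with $\bar b'=a_{\pi b}$, so that $\bar a'=a_{\pi s}$. The claim gives $\tp(\bar c',d,\ba)=\pi\cdot\tp(\bar c,d,\ba)$, and (\ref{R3}) provides $\bar e'$.
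\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:zf}]
By Theorem~\ref{thm:zfencodes} and Corollary~\ref{cor:allranks} we have $(\omega,\omega_1)\subseteq SS(T)$. By Proposition~\ref{prop:zflower} we have $SS(T)\subseteq[\omega,\omega_1)$. The orbits of a countable atomic model are first-order definable, so such a model has rank $\omega$. If $T$ contains $V=\mathrm{HOD}$, then it has definable Skolem functions and hence an atomic model. If $T$ has no $\omega$-model, then a model of rank $\omega$ is atomic by Proposition~\ref{prop:omega}.

It remains to find a completion of $\ZFC$ with no $\omega$-model and no atomic model. In this paragraph $\mathrm L$ denotes the constructible universe. Let $\gamma(x)$ say that $x\in2^\omega$ is Cohen generic over $\mathrm L$ and that $V=\mathrm L[x]$. By the second incompleteness theorem and forcing, $\ZFC+\neg\mathrm{Con}(\ZF)+\exists x\,\gamma(x)$ is consistent if $\ZF$ is. Let $T$ be a completion of it. Then $T$ has no $\omega$-model. Suppose that $\theta(x)$ isolates a complete type containing $\gamma$, and argue in a model of $T$ with $\theta(c)$. Some condition forces over $\mathrm L$ that the generic real satisfies $\theta$. The least such condition $\sigma$ is $\emptyset$-definable. Overwrite the beginning of $c$ once by $\sigma^\frown0$ and once by $\sigma^\frown1$. Both reals satisfy $\gamma$, and hence $\theta$, but the formula $x(|\sigma|)=0$ separates them. So no such $\theta$ exists, and $T$ has no atomic model.
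\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Borel completeness is Theorem~\ref{thm:borel}. If $SS(T)$ were bounded, then isomorphism of models of $T$ would be Borel~\cite[Theorem~12.2.4]{gao}, and a Borel complete relation is not Borel~\cite{FS}. The rest of (\ref{it:general}) is Corollary~\ref{cor:recsat} and Proposition~\ref{prop:finite}.

Suppose that $T$ has definable Skolem functions. The Skolem hull of a non-standard small number is atomic over that number. So $(\omega,\omega_1)\subseteq SS(T)$ by Theorem~\ref{thm:atomic}. If $T$ has no $\omega$-model, then Proposition~\ref{prop:finite} excludes finite ranks, and the prime model has rank $\omega$. This is (\ref{it:noomega}).

Now suppose that $\phi(x,\bar b)$ defines the standard numbers in some model. Then so does the parameter-free formula defining $J_\phi$ in the proof of Lemma~\ref{lem:small}. Since $T$ is complete, in every model of $T$ the elements of $J_\phi$ are small, and its $\emptyset$-definable elements are standard. If $\M$ is not an $\omega$-model, then $J_\phi$ has a non-standard element in $\M$. This element is small and not $\emptyset$-definable, so $SR(\M)>\omega$ by Proposition~\ref{prop:omega}. This gives (\ref{it:omega}).
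\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fragments}]
The standard model has rank $1$, and models of $\PA$ realize all infinite ranks. Proposition~\ref{prop:isigma} excludes the ranks $2,\dots,n$. For $m\geq 1$, let $\K_m$ consist of the $\Sigma_{m+1}$-definable elements of a model of $\PA+\neg\mathrm{Con}(\PA)$. It is a non-standard $\Sigma_{m+1}$-elementary submodel that satisfies $\IS m$~\cite[Chapter~10]{kaye}. The MRDP theorem is provable in $\IS1$~\cite[Chapter~I]{HP}, so each element of $\K_m$ is defined in $\K_m$ by an $\exists_{m+1}$ formula. Together with Proposition~\ref{prop:isigma} this gives $SR(\K_m)=m+1$. Letting $m\geq n$ vary proves the first assertion.

Let $T$ be the theory of $\K_n$. Let $J$ be the set of $k$ such that some element is not the unique solution of any $\Sigma_{n+1}$ formula with code at most $k$. In $\K_n$ this is the set of standard numbers. So $T$ proves that $J$ is contained in each definable cut, that $J$ satisfies the least number principle, and that every element is the unique solution of a $\Sigma_{n+1}$ formula with code in $J$. Choosing the witness with the least such code gives definable Skolem functions. In an $\omega$-model of $T$ the cut $J$ is standard, so all elements are $\emptyset$-definable and the model is isomorphic to $\K_n$. Now apply Theorem~\ref{thm:seq}(\ref{it:omega}).
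\end{proof}

The construction of Section~\ref{sec:seq} needs an atomic base to control orbits. The construction of this section needs each definable class to be captured, level by level, by elements of a definable well-ordering. We see no substitute for these in general, and so the following remains open.

\begin{question}
Is $(\omega,\omega_1)\subseteq SS(T)$ for every complete sequential theory $T$? In particular, does this hold for every completion of $\IS1$ or of $\mathrm Z_2$?
\end{question}

\end{document}
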